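\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\C{{\mathbf{C}}}
\def\bC{{\mathbf{\overline{C}}}}
\def\R{{\mathbf{R}}}
\def\Z{{\mathbf{Z}}}
\def\HR{{\mathcal{H}}}
\def\QQ{{\mathcal{Q}}}
\def\im{\operatorname{Im}}
\def\re{\operatorname{Re}}
\def\const{{\mathrm{const}}}
\def\eps{\varepsilon}
\newcommand{\head}[1]{\bigskip\begin{center}{\bf #1}\end{center}\nopagebreak}
\newcommand{\state}[2]{\medskip\noindent{\bf #1.} {\em #2}\medskip}
\begin{document}
\title{Anharmonic oscillators that have a solution\\ with only real zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\head{1. Introduction}

Let $P$ be a polynomial of degree $d\geq1$. The non-trivial solutions of
\begin{equation}\label{ode}
y''=P(z)y
\end{equation}
are entire functions with simple zeros, and most of them have infinitely many zeros near each of $d+2$ equally spaced rays. Hellerstein and Rossi \cite[Problem 2.71]{HL} asked for a characterization of those $P$ for which some solution has {\em infinitely many zeros, all of them real}. We solve this problem in every degree.

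Such a polynomial is real (see Section 2), and a real affine change of $z$ brings it to the form
\begin{equation}\label{normal}
P(z)=(-1)^{d+1}z^d+p_{d-2}z^{d-2}+\ldots+p_0.
\end{equation}
Let $\HR_d\subset\R^{d-1}$ be the set of polynomials (\ref{normal}) with the property in question. The Airy function shows that $\HR_1$ is a point. Gundersen \cite{Gu} pointed out quartic examples, and Shin \cite{Shin} found cubic equations with a solution whose zeros are real with finitely many exceptions. Eremenko and Merenkov \cite{EM} proved that $\HR_d$ is non-empty exactly when $d\not\equiv2\pmod4$. Eremenko and Gabrielov \cite{EG2} answered the question for $d=3$ and $d=4$ by parametrizing $\HR_3$, which is a curve, and $\HR_4$, which is a punctured disc. We know of no description of $\HR_d$ in any higher degree in which it is non-empty.

Our description starts from an arbitrary complex polynomial $q$ with
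\begin{equation}\label{q}
q'(\zeta)=\zeta^k+c_{k-2}\zeta^{k-2}+\ldots+c_0,\qquad q(0)=0,\qquad k\geq1,
\end{equation}
and two real numbers $\theta$ and $t$. Put
$$F(\zeta)=e^{i\theta}\int_{\infty\cdot e^{\pi i/(k+1)}}^{\zeta}e^{2q(s)}ds+it.$$
For large $R$, let $T$ be the component of $\{|F|>R\}$ that contains all large positive $\zeta$. We fix $\arg F$ in $T$ by requiring that $\arg F=\theta+2\im q+o(1)$ as $\zeta\to+\infty$. For $j\in\Z$, let $C_j$ be the component of $\{\im F\leq0\}$ that contains the part of $T$ where
$$(2j-1)\pi\leq\arg F\leq2j\pi.$$
We call $C_j$ a {\em cap} if $F$ maps it homeomorphically onto the closed lower half-plane. When $t=0$, we say that the {\em spiral cap} $C_*$ exists if the continuation of $\log F$ from $T$ maps some set $C_*$ homeomorphically onto the half-plane $\{\xi:\im\xi\geq\pi\}$.

\state{Theorem 1}{Consider the following triples $(q,\theta,t)$ and regions $G$.

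\smallskip\noindent
{\rm a)} For $d=4k$: $\theta\in\R/2\pi\Z$, all $C_j$ are caps, and $G=\C\setminus\bigcup_{j\in\Z}C_j$.

\smallskip\noindent
{\rm b)} For $d=4k+1$: $\theta\in\R$, the $C_j$ with $j\leq0$ are caps, and $G=\C\setminus\bigcup_{j\leq0}C_j$.

\smallskip\noindent
{\rm c)} For $d=4k-1$: $\theta\in\R$, $t=0$, the $C_j$ with $j\leq0$ are caps, $C_*$ exists, and $G=\C\setminus(C_*\cup\bigcup_{j\leq0}C_j)$.

\smallskip\noindent
In each case there is exactly one conformal map $\varphi$ of the upper half-plane onto $G$ such that
\begin{equation}\label{formula}
y=\frac{e^{-q\circ\varphi}}{\sqrt{\varphi'}}
\end{equation}
satisfies $(\ref{ode})$ with a polynomial $P$ of the form $(\ref{normal})$. This solution has infinitely many zeros, all of them real. The map $(q,\theta,t)\mapsto P$ is a homeomorphism of the set of triples onto $\HR_d$.}

In cases a) and b) the condition on the caps is a single inequality $t>\tau(q,\theta)$ with continuous $\tau$, so $q$ and $\theta$ are free parameters. As in degrees $3$ and $4$, the answer is a parametrization; we have no closed formula for the coefficients of $P$. It does determine the shape of $\HR_d$.

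\state{Theorem 2}{If $d$ is odd, then $\HR_d$ is homeomorphic to $\R^{(d-1)/2}$. If $d$ is divisible by $4$, then $\HR_d$ is homeomorphic to the product of a circle and $\R^{d/2-1}$.}

Both theorems come from a correspondence between real equations of degree $d$ and complex equations of about half that degree. It also applies to $PT$-symmetric oscillators. For even $d$, let $Z_d$ be the set of complex polynomials $V(x)=x^d+v_{d-2}x^{d-2}+\ldots+v_0$ for which $y''=Vy$ has a non-trivial solution in $L^2(\R)$. This is the {\em spectral locus}; the eigenvalue is $-v_0$. The {\em real spectral locus} $Z_d^{PT}$ consists of those $V\in Z_d$ for which $V(-\overline x)=\overline{V(x)}$.

\state{Theorem 3}{If $d$ is divisible by $4$, then $Z_d^{PT}$ is homeomorphic to $Z_{d/2}\times(\C\setminus\{0\})$. In particular, it is connected for $d=8,12,16,\ldots$}

The set $Z_2$ is the spectrum of the harmonic oscillator, so for $d=4$ we recover the result of \cite{EG2} that $Z_4^{PT}$ is a sequence of punctured discs. These discs are distinguished by the number of zeros of the eigenfunction off the symmetry axis, which is an analogue of Sturm's oscillation theorem. Theorem 3 shows that in degrees $8,12,\ldots$ no such invariant exists: every real eigenvalue can be deformed into every other one through real eigenvalues.

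The same correspondence covers solutions with finitely many zeros.

\state{Corollary}{Let $k\geq1$ and $N\geq0$. The real polynomials $P=z^{4k+2}+p_{4k}z^{4k}+\ldots+p_0$ for which $(\ref{ode})$ has a solution in $L^2(\R)$ with exactly $N$ zeros in $\C$, all of them real, form a set homeomorphic to $\R^{2k}$.}

The method is taken from Eremenko, Gabrielov and Shapiro \cite{EGS}; it rests on the work of Nevanlinna \cite{Nev}, and is close to \cite{EM}. One replaces a solution by a ratio of two solutions, regards this ratio as a topological object, and locates the zeros by means of the reflections that act on it. In \cite{EGS} this leads to a list of symmetric trees with six or eight ends. To avoid lists, we cut the symmetric picture along its axis and close up one half by attaching half-planes. All real zeros disappear in this operation, while those in the upper half-plane survive. A tree is still needed in case c), and there we deform it instead of classifying it.

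Attaching half-planes to the sides of a circular polygon is a device of Klein \cite{Klein}. Formula (\ref{formula}) resembles the representations of entire functions by conformal maps onto combs, see \cite{EY}.

\head{2. Preliminaries}

We use the following facts from \cite{Nev,S}; see also \cite[Section 2]{EG1}. The plane is divided into $d+2$ Stokes sectors of (\ref{ode}). In each of them a non-trivial solution either decays exponentially along rays, and is then called {\em subdominant}, or grows exponentially. The subdominant solution of a sector is unique up to a factor, depends continuously on $P$, and grows in the two adjacent sectors.

Let $f=y_1/y$ be a ratio of independent solutions, so that $f'=\const/y^2$. Then $f:\C\to\bC$ is a local homeomorphism, its poles are the zeros of $y$, and its Schwarzian derivative is $-2P$. In each sector $f$ has a limit along rays, the {\em asymptotic value}. This value is $\infty$ exactly when $y$ is subdominant there.

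Let $X$ be a surface homeomorphic to the plane, and $F:X\to\bC$ a local homeomorphism. Suppose that every $a\in\bC$ is the center of a disc $\Delta$ such that each component of $F^{-1}(\Delta)$ is mapped either homeomorphically onto $\Delta$, or onto $\Delta\setminus\{a\}$ as a universal covering. Components of the second kind are called {\em tracts} over $a$; we shrink them freely by shrinking $\Delta$. If the total number of tracts is finite, we call $(X,F)$ a {\em Nevanlinna surface}.

\state{Theorem N {\rm\cite{Nev}}}{For $f$ as above, $(\C,f)$ is a Nevanlinna surface with $d+2$ tracts, one for each sector. The tract of a sector contains all but a bounded part of every ray in this sector. Conversely, every Nevanlinna surface with $d+2\geq3$ tracts is isomorphic to such a pair $(\C,f)$, and the variable $z$ is unique up to an affine change.}

\noindent{\em Real equations.}
Suppose that $y$ has infinitely many zeros, all real. Since $y$ has finite order, $\overline{y(\overline z)}=y(z)e^{g(z)}$ with a polynomial $g$. Hence
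$$\overline{P(\overline z)}=P+g''+(g')^2+2g'y'/y.$$
So $g'$ vanishes at all zeros of $y$, and $g$ is constant. Thus $P$ is real, and $y$ can be taken real. As $y$ oscillates, $P$ is negative near at least one end of $\R$. This gives the normalization (\ref{normal}).

We shall work with pairs $(P,y)$, where $P$ is real and has no term of degree $d-1$, and $y$ is a real solution considered up to a factor. Fix $\nu\geq1$. We need four types of pairs, and to each type we assign an index set $J$:
\begin{center}
\begin{tabular}{c|c|c|l|c}
type&$d$&leading term&condition on $y$&$J$\\ \hline
I&$2\nu$&$-z^d$&none&$\Z$\\
II&$2\nu+1$&$z^d$&decays at $+\infty$&$j\leq0$\\
III&$2\nu-1$&$z^d$&grows at $+\infty$&$j\leq0$\\
IV&$2\nu+2$&$z^d$&in $L^2(\R)$, $N$ real zeros&$-N\leq j\leq0$
\end{tabular}
\end{center}
The pairs of each type form a manifold. It is $\R^{d-1}\times\R P^1$ for type I, $\R^{d-1}$ for type II, an open subset of $\R^{d-1}\times\R P^1$ for type III, and the graph of the $N$-th eigenvalue over $\R^{d-2}$ for type IV. So the dimension is $2\nu-1$ for type III and $2\nu$ otherwise. The upper half-plane $H$ contains $\nu$ whole Stokes sectors for type III, and $\nu+1$ otherwise.

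\medskip\noindent{\em Complex equations.}
Let $\QQ_\nu\cong\C^{\nu-1}$ be the set of monic complex polynomials $Q$ of degree $\nu$ with no term of degree $\nu-1$. Let $S_0,\ldots,S_{\nu+1}$ be the sectors of $Y''=QY$ in counter-clockwise order, where $S_0$ contains the positive ray. Let $Y$ be Sibuya's solution \cite{S}. It is subdominant in $S_0$ and is normalized by $Y\sim\zeta^\gamma e^{-E}$, where $E$ is a polynomial in $\sqrt\zeta$ without constant term. This asymptotic formula is locally uniform in $Q$, and it fixes $\arg Y$ for large positive $\zeta$. Put
\begin{equation}\label{F}
F(\zeta)=e^{i\theta}\int^\zeta\frac{ds}{Y^2(s)}+it,
\end{equation}
where the integration starts at infinity in $S_1$. This is a ratio of two solutions. Denote the tract of $S_0$ by $T$ and the other tracts by $T_1,\ldots,T_{\nu+1}$. We take $T$ over $\{|w|>R\}$, where $R$ exceeds the moduli of all finite asymptotic values. We fix $\arg F$ in $T$ by $\arg F=\theta-2\arg Y+o(1)$ as $\zeta\to+\infty$. Then $\log F$ maps $T$ conformally onto a right half-plane.

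A {\em marked surface} is a Nevanlinna surface with a chosen tract over $\infty$ and a branch of $\arg F$ in this tract. We consider marked surfaces up to isomorphism and up to the substitutions $F\mapsto\alpha F+\beta$ with $\alpha>0$, $\beta\in\R$. In Theorem N there is exactly one choice of the variable that puts the potential in $\QQ_\nu$ and the chosen tract in $S_0$. Hence (\ref{F}) identifies the marked surfaces with $\nu+2$ tracts with the triples $(Q,\theta,t)\in\QQ_\nu\times\R^2$. Forgetting the branch of $\arg F$ means reducing $\theta$ modulo $2\pi$.

Nearby triples are compared by the next lemma, which is proved in the Appendix.

\state{Lemma 1}{Fix $F$ as in $(\ref{F})$, and take $T_1,\ldots,T_{\nu+1}$ over arbitrarily small discs $\Delta_i$. Every sufficiently close triple defines a marked surface isomorphic to $(\C,\widetilde F)$, where $\widetilde F=\psi_i\circ F$ in $T_i$ and $\widetilde F=F$ elsewhere. Here $\psi_i$ is a diffeomorphism of $\Delta_i$ equal to the identity near $\partial\Delta_i$, and it is the identity if the $i$-th asymptotic value is unchanged. As the triple tends to that of $F$, the $\psi_i$ tend to the identity in $C^1$, and the isomorphism tends to the identity locally uniformly.}

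Let $g_j$ be the branch of $F^{-1}$ that maps $\{\im w<-R\}$ into the part of $T$ where $(2j-1)\pi<\arg F<2j\pi$. Let $\{\im w<m_j\}$ be the largest half-plane of this form to which $g_j$ extends. For $t=0$, let $\{\im\xi>\sigma\}$ be the largest half-plane of this form to which the inverse $g_*$ of $\log F|_T$ continues. A boundary point of one of these half-planes is an {\em obstacle} if the branch maps a small half-disc at this point into a tract over the corresponding value of $F$. At all other boundary points the branch continues analytically.

\state{Lemma 2}{The numbers $m_j$ and $\sigma$ are finite, and each of the lines $\im w=m_j$ and $\im\xi=\sigma$ contains an obstacle. In particular, the $m_j$ take finitely many values. The far left part of the half-plane $\im\xi>\sigma$ is mapped by $g_*$ into $T_1$. The function $\sigma$ is continuous in the parameters, and so are the $m_j$, uniformly in $j$.}

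{\em Proof.} The part of the domain of $g_j$ where $|w|>R$ is connected, so it is mapped into $T$. If $m_j>R$, a circle about the origin would lift to a closed curve in $T$, which is impossible. So $m_j\leq R$. Near both ends of the line $\im w=m_j$, the branch $g_j$ continues inside $T$. If the line had no obstacle, $g_j$ would extend to a larger half-plane by compactness.

Let $t=0$. In a sector slightly wider than the angle between the bisectors of $S_0$ and $S_1$, we have $\log F\sim c\zeta^{(\nu+2)/2}$ with $c>0$. Hence $g_*$ is defined in some upper half-plane, and maps its far left part into $T_1$. The map $g_*$ is injective, because the images of horizontal lines are lifts of rays, and these lifts are distinct in $T$. If $\sigma=-\infty$, then $g_*$ is affine and $F$ has only two tracts, a contradiction. The obstacle exists by compactness as before, with $T$ and $T_1$ at the two ends of the line.

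To prove continuity, apply Lemma 1 with discs of radius $r$ about the finite asymptotic values. The set $g_j(\{\im w<m_j-2r\})$ meets no $T_i$. Indeed, if it met a tract over a finite value, $g_j$ would be defined on all of $\Delta_i$, with image in this tract. It does not meet a tract $T_i$ over $\infty$, since $g_j$ sends large $w$ to $T$. So $\widetilde m_j\geq m_j-2r$. On the other hand, lift by $g_j$ a vertical ray that ends at an obstacle. This lift tends to infinity, while its image under $\widetilde F$ stays in $\{\im w<m_j+2r\}$ and converges there. So $\widetilde m_j\leq m_j+2r$. The same argument in the variable $\xi$ applies to $\sigma$; here $T_1$ is not modified, since $t=0$. \hfill$\Box$

\medskip
We call a triple {\em admissible} for a given type if $m_j>0$ for all $j\in J$. For type III we require in addition that $t=0$ and $\sigma<\pi$. For type I we take $\theta$ modulo $2\pi$. By Lemma 2, the admissible triples form a manifold of dimension $2\nu-1$ for type III and $2\nu$ otherwise. Changing $t$ adds the same number to all $m_j$. So for types I, II and IV admissibility means that
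\begin{equation}\label{tau}
t>\tau(Q,\theta):=-\min_{j\in J}m_j(Q,\theta,0),
\end{equation}
and $\tau$ is continuous.

The {\em caps} of an admissible triple are the sets $C_j=g_j(\{\im w\leq0\})$, $j\in J$, together with $C_*=g_*(\{\im\xi\geq\pi\})$ for type III. This agrees with the Introduction: because of the obstacles, $C_j$ is a cap in the sense used there exactly when $m_j>0$, and $C_*$ exists exactly when $\sigma<\pi$.

The caps are disjoint, since two branches of $F^{-1}$ over the closed lower half-plane that agree at a point would agree in $T$. A small neighborhood of any point meets at most one cap, and then it lies in the image of the corresponding branch $g_j$ or $g_*$. (Here we use that $\min_{j\in J}m_j>0$, that large values of $F$ occur on the caps only in $T$, and that small values occur on $C_*$ only in $T_1$.) So the caps form a locally finite family of closed sets, each bounded by one curve that tends to infinity at both ends. Their complement $G$ is therefore a simply connected region.

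\head{3. Common part of the proofs: halving the degree}

\state{Proposition 1}{For each of the four types there is a homeomorphism from the admissible triples $(Q,\theta,t)$ onto the pairs $(P,y)$. For corresponding objects there is a conformal map $\varphi:H\to G$ with the following properties.

\smallskip\noindent
{\rm a)} $y=\const\cdot(Y\circ\varphi)/\sqrt{\varphi'}$ in $H$, and $\varphi$ maps the zeros of $y$ in $H$ bijectively onto the set of all zeros of $Y$.

\smallskip\noindent
{\rm b)} The Stokes sectors of $P$ contained in $H$ correspond, in counter-clockwise order, to $S_1,\ldots,S_{\nu+1}$ (for type {\rm III}, to $S_2,\ldots,S_{\nu+1}$). The solution $y$ is subdominant in one of them if and only if $Y$ is subdominant in the corresponding one.}

{\em Proof. Step 1. Attaching caps.}
Given $(P,y)$, choose a real ratio $f=y_1/y$ with $f'=y^{-2}$. It is unique up to $f\mapsto\alpha f+\beta$ with $\alpha>0$, $\beta\in\R$. The real zeros of $y$ divide $\R$ into intervals, on each of which $f$ increases from $-\infty$ to $+\infty$. The only exception is the rightmost interval for type III. There $f$ increases to a finite limit, which we take to be $0$. The other intervals can be numbered from left to right as $I_j$, $j\in J$.

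Remove the real zeros of $y$ from $H\cup\R$. To each $I_j$ glue, by means of $f$, a copy of the half-plane $\{w\in\C:\im w\leq0\}$. For type III, glue to the exceptional interval the surface $\{w=e^\xi:\im\xi\geq\pi\}$. We obtain a simply connected non-compact surface $X$ without boundary, that is, a plane. Put $F=f$ on $H$ and $F=w$ on the glued pieces. As $f$ increases on $\R$, the map $F$ is a local homeomorphism.

We check that $(X,F)$ is a Nevanlinna surface. Over a small disc that misses $\R\cup\{\infty\}$, the components are those of $f$ in $H$, together with discs in the glued pieces. Let $\Delta$ be a small disc centered at $a\in\R\cup\{\infty\}$. Only the components of $f^{-1}(\Delta)$ that meet $\R$ need attention. Such a component is symmetric. Complex conjugation acts on it as a reflection, in the coordinate $f$ if it is a disc, and in the logarithmic coordinate if it is a tract. A symmetric tract belongs to a symmetric sector, so it contains an end of $\R$.

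Let $a$ be finite. The upper half of a symmetric disc is completed to a disc by a half-disc from the glued piece. A symmetric tract occurs only for type III and $a=0$. Its upper half is given by $\arg w<\pi$, and the glued surface completes it to a tract.

Let $\Delta=\{|w|>R\}$. Each real pole of $f$ leaves in $X$ a copy of $\{|w|>R,\ \im w\geq0\}$, and each glued half-plane contains a copy of $\{|w|>R,\ \im w\leq0\}$. These pieces alternate in a chain, along which $\arg F$ increases from left to right. At an end of $\R$ where $y$ oscillates, the chain is infinite. At an end where $y$ decays, it is continued by the upper half of a tract of $f$. At the right end for type III, it is continued by the glued surface $\im\xi\geq\pi$. In all cases $\arg F$ runs over the whole line. So the chain is a single tract $T$ over $\infty$.

Thus $X$ has $\nu+2$ tracts. In counter-clockwise order they are $T$, then the completed tract over $0$ if the type is III, then the tracts of $f$ in $H$. We mark $X$ by $T$, with the branch of $\arg F$ that lies between $(2j-1)\pi$ and $2j\pi$ on the half-plane glued to $I_j$. (For type I the numbering, and so the branch, is defined only up to a shift.) This gives a triple $(Q,\theta,t)$, with $t=0$ for type III. The curves of gluing lie in $X$, so they carry no obstacles. Hence the triple is admissible, and its caps are the glued pieces.

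\medskip
{\em Step 2. Removing caps.}
Given an admissible triple, consider the bordered surface $\overline G$. The map $F$ is real on its boundary curves. The part of $T$ between two consecutive caps is mapped homeomorphically onto $\{|w|>R,\ \im w\geq0\}$; for type III the cap $C_*$ follows $C_0$. To each such part add one point over $\infty$. The added points join all boundary curves into one line. Double the resulting surface along this line, and put $f=F$ on the first copy and $f=\overline F$ on the second. The double is simply connected, because $G$ is simply connected and the line is connected. The map $f$ is a local homeomorphism, with simple poles at the added points.

We examine the components over a small disc $\Delta$ as in Step 1. A component of $F^{-1}(\Delta)$ that misses $\partial G$ is either discarded or duplicated. If the center of $\Delta$ is finite, a component that meets $\partial G$ is a disc cut in half, and it doubles to a disc. The one exception is $T_1$ for type III, which is cut in half and doubles to a tract. Over $\infty$, only $T$ meets $\partial G$. It produces the neighborhoods of the added poles, and one tract for each infinite range of $\arg F$ free of caps. There is one such range for type II, two for type IV, and none otherwise.

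So the double is a Nevanlinna surface. It has $2\nu+2$, $2\nu+3$, $2\nu+1$ or $2\nu+4$ tracts for types I--IV respectively. By Theorem N we may identify it with $\C$, and then $f$ is a ratio of solutions of (\ref{ode}), with $d$ as in the table. The involution of the double is anticonformal and has fixed points, so it is a reflection in a line. We choose $z$ so that this line is $\R$ and $G$ corresponds to $H$. Then $P$ and $f$ are real, and $f'=y^{-2}$ for a real solution $y$. The real zeros of $y$ are the added points. An end of $\R$ where they do not accumulate lies in one of the symmetric tracts found above, so $y$ decays there for types II and IV and grows for type III. After a unique change $z\mapsto\alpha z+\beta$ with $\alpha>0$, $\beta\in\R$, the pair $(P,y)$ has the required type.

\medskip
The operations of Steps 1 and 2 are inverse to each other, so we have a bijection. The identification $\varphi:H\to G$ satisfies $f=F\circ\varphi$. Differentiation gives the formula in a). The caps contain no poles of $F$, so all zeros of $Y$ lie in $G$. Statement b) holds because corresponding tracts lie over the same value.

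\medskip
{\em Step 3. Continuity.}
Fix an admissible triple, and represent nearby triples as in Lemma 1. By the proof of Lemma 2, the tracts in which $F$ is modified do not meet the caps, if they are small enough. So the real surface of a nearby triple is obtained from $(\C,f)$ by applying the maps $\psi_i$ in the tracts in $H$, and their mirror images in the mirror tracts. By Lemma A in the Appendix, the resulting real meromorphic function tends to $f$ as the $\psi_i$ tend to the identity. Hence $(P,y)$ depends continuously on the triple. A continuous bijection between manifolds of equal dimension is a homeomorphism, by invariance of domain. \hfill$\Box$

\head{4. Proofs of Theorems 1 and 3 and of the Corollary}

By Proposition 1 a), a real solution $y$ has only real zeros exactly when $Y$ has no zeros at all. This means that $Y=e^{-q}$ with a polynomial $q$, and then
$$Q=(q')^2-q''.$$
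In particular $\nu=2k$ is even. The normalizations of $Q$ and $Y$ say precisely that $q$ has the form (\ref{q}). The coefficients of $q$ are polynomials in those of $Q$, so these $Q$ form a subset $E_k\subset\QQ_{2k}$ homeomorphic to $\C^{k-1}$. For $Q\in E_k$, the function (\ref{F}) is the function $F$ of the Introduction.

\medskip
{\em Proof of Theorem 1.}
Let $d\geq2$. A pair $(P,y)$ with $P$ as in (\ref{normal}) has type I, II or III, and $y$ has infinitely many real zeros. If all its zeros are real, then $\nu=2k$, and so $d=4k$, $4k+1$ or $4k-1$ respectively. Thus Proposition 1 gives a homeomorphism from the triples in a), b), c) onto the set of pairs in which $y$ has only real zeros, and formula (\ref{formula}) holds.

The function $e^{-q}$ is subdominant in $S_2$. By Proposition 1 b), $y$ is subdominant in a fixed sector of $P$. Hence $y$ is determined by $P$ and depends on it continuously, and $(P,y)\mapsto P$ is a homeomorphism onto $\HR_d$.

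Any other conformal map $H\to G$ has the form $\varphi\circ M$, with a real fractional-linear $M$. If it also leads to a polynomial potential, then $f\circ M$ is meromorphic in $\C$. So $M$ is affine, and (\ref{normal}) forces it to be the identity. \hfill$\Box$

\medskip
In view of (\ref{tau}), $\HR_{4k}$ is homeomorphic to $\C^{k-1}\times(\R/2\pi\Z)\times\R$, and $\HR_{4k+1}$ to $\C^{k-1}\times\R^2$. This proves Theorem 2 for these degrees.

The Corollary is the same argument for type IV with $\nu=2k$. The admissible triples with $Q\in E_k$ form a set homeomorphic to $\C^{k-1}\times\R^2$, and $y$ is determined continuously by $P$.

\medskip
{\em Proof of Theorem 3.}
Let $d=4k$, and put $x=iz$. The equation $y''=Vy$ with $PT$-symmetric $V$ becomes (\ref{ode}) with the real polynomial $P(z)=-V(iz)=-z^d+\ldots$ The eigenfunction now decays along the imaginary axis. It is unique up to a factor, so it can be taken real, and it depends continuously on $P$. Thus $Z_d^{PT}$ is identified with the set of pairs of type I, with $\nu=2k$, in which $y$ is subdominant in the middle one of the $2k+1$ sectors in $H$.

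By Proposition 1 b), this means that $Y$ is subdominant in $S_{k+1}$. That sector contains the negative ray, so the condition is $Q\in Z_{2k}$. By (\ref{tau}), $Z_d^{PT}$ is homeomorphic to $Z_{2k}\times(\R/2\pi\Z)\times\R$. Finally, the complex spectral locus $Z_{2k}$ is connected for $2k\geq4$, by a theorem of Habsch \cite{Ha} and of Alexandersson and Gabrielov \cite{AG}. \hfill$\Box$

\head{5. Theorem 2 for $d=4k-1$}

Here $t=0$, so admissibility cannot be reached by increasing $t$. We shall reach it by contracting some edges of a tree. Throughout this Section $Q\in E_k$, so $F$ is entire, and we identify $F$ with $(Q,\theta)$. Put
$$M=\{\sigma<\pi,\ m_j>0\ \mbox{for all}\ j\leq0\},\qquad M'=\{0<\sigma<\pi\}.$$
By Theorem 1, $M$ is homeomorphic to $\HR_{4k-1}$. The function $\sigma$ is continuous and $\sigma(Q,\theta)=\sigma(Q,0)+\theta$. Hence $M'$ is homeomorphic to $\C^{k-1}\times(0,\pi)$, that is, to $\R^{2k-1}$. It remains to prove

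\state{Proposition 2}{$M$ is a subset of $M'$ homeomorphic to $M'$.}

{\em Proof.} Suppose that $\sigma\leq0$ and $m_0>0$. Then $g_*$ gives a branch of $F^{-1}$ for $0<\arg w<\pi$, which tends to infinity as $w\to0$. It agrees with $g_0$ in the strip $0<\im w<m_0$, because they agree near $w=+\infty$. But $g_0$ is regular at $0$. This contradiction shows that $M\subset M'$.

Now let $F\in M'$. Let $b$ be the value of $F$ at an obstacle of $g_*$. Then $\arg b=\sigma$, so $\im b>0$.

\medskip
{\em Step 1. The tree of level curves.}
The function $h=\im F$ is harmonic and has no critical points. So every component of a level set, or {\em leaf}, is a curve tending to infinity at both ends. It divides the plane into an upper and a lower side. The leaves form a tree, as in \cite{Kaplan}. We root it at the point $o$ at infinity where $F\to0$ in $T_1$. A leaf with $h\neq0$ misses $T_1$ if this tract is small, so $o$ lies on one side of it. We call the leaf {\em rising} if $o$ is on its lower side, and {\em falling} otherwise.

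Let $u(\zeta)$ be the infimum of the total increase of $h$ along paths from $o$ to $\zeta$. Then $v=u-h\geq0$ is the infimum of the total decrease. Both functions are continuous and constant on leaves.

Consider a small region that $F$ maps homeomorphically onto a square with horizontal and vertical sides. The leaves that cross it are nested. So there is a level $c$ such that those above $c$ are rising and those below $c$ are falling. Of two rising leaves, every path from $o$ to the upper one crosses the lower one. For two falling leaves the order is reversed. Therefore
\begin{equation}\label{local}
u=\max(h,c)+\const\quad\mbox{in this region.}
\end{equation}

Every leaf in $g_j(\{\im w<m_j\})$ is falling, since its lower side is a lifted half-plane, which misses $T_1$ when this tract is small. So $u$ is a constant $u_j$ there. Put $v_j=u_j-m_j\geq0$. The pair $(u_j,m_j)$ is the limit of $(u,h)$ in the tract of an obstacle, so it takes finitely many values. We claim that
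\begin{equation}\label{positive}
u_j\geq\im b>0\quad\mbox{for}\quad j\leq0.
\end{equation}

Let $0<\delta<\im b$. The convex angle $\sigma<\arg w<\pi$ contains a horizontal ray at height $\delta$. Lift the angle by $g_*$, and let $\ell$ be the leaf that contains the lifted ray. One end of $\ell$ lies in $T$. Join a point of the ray to $0$ and to $b$ by segments. Their lifts leave $\ell$ on opposite sides, never return to it, and tend to infinity. If the other end of $\ell$ were also in $T$, we could close $\ell$ by an arc of $\{|F|=r\}$ in $T$, with $r$ large. This would give a Jordan curve with one of the two unbounded lifts inside it, which is absurd.

Every component of $\ell\cap T$ is an end of $\ell$, so $\ell$ meets $T$ in a single ray. The part of $T$ with smaller values of $\arg F$ lies on the upper side of $\ell$, while $o$ lies on the lower side. Hence for $j\leq0$ every path from $o$ to $g_j(\{\im w<-R\})$ crosses $\ell$, and $u_j\geq\delta$. This proves (\ref{positive}).

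Now we can define
$$\kappa(F)=\max_{j\leq0}\frac{v_j}{u_j}\in[0,\infty).$$
Since $m_j=u_j-v_j$, we have $M=\{F\in M':\kappa(F)<1\}$.

\medskip
{\em Step 2. Contracting the falling edges.}
For $\eps>0$ put
$$F_\eps=\re F+i(u-\eps v).$$
By (\ref{local}), $F_\eps$ is obtained locally from $F$ by multiplying the vertical distances between falling leaves by $\eps$. So it is a quasiregular local homeomorphism, and the length metrics $|dF_\eps|$ and $|dF|$ are bi-Lipschitz equivalent.

Write $F_\eps=\Phi\circ\chi$, with $\chi$ quasiconformal and $\Phi$ entire \cite{AB}. Then $\Phi$ has no critical points. It has finite order, because $|F_\eps(\zeta)|\leq\const\,(1+\int_0^\zeta|dF|)$ and $\chi^{-1}$ grows at most like a power. Thus $\Phi'=e^p$ with a polynomial $p$. The degree of $p$ is the number of tracts over finite values. This is also the number of points added when the metric $|d\Phi|$ is completed. It is a bi-Lipschitz invariant, so $\deg p=k+1$.

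We next mark this surface. Let $\psi_\eps$ be the map of the $w$-plane that fixes the upper half-plane pointwise and multiplies $\im w$ by $\eps$ in the lower one. Every point of $g_*(\{\im\xi>\sigma\})$ is reached from $o$ by a lifted segment. So in this region $u=\max(h,0)$ and $F_\eps=\psi_\eps\circ F$. Consequently the curve where $\arg F=\pi$ joins a tract of $F_\eps$ over $0$ to a tract over $\infty$, and the side $\arg F>\pi$ of this curve contains no other tract. We mark the tract over $\infty$, with $\arg F_\eps=\pi$ on this curve. The next tract counter-clockwise lies over $0$. So $F_\eps$ defines a pair $(Q,\theta)$ with $Q\in E_k$. As $\psi_\eps$ fixes the upper half-plane, $\sigma$ is unchanged, and $F_\eps\in M'$.

The function $u-\max(h,0)$ is constant on each lift to $T$ of a half-plane $\{\pm\im w>R\}$. It is bounded on each of the horizontal half-strips between these lifts, since it is constant on leaves. Hence $F_\eps-\psi_\eps\circ F$ is bounded on every part of $T$ where $\arg F$ is bounded, and the numbering of the branches $g_j$ is preserved. The map $F_\eps$ sends $g_j(\{\im w<m_j\})$ homeomorphically onto $\{\im w<u_j-\eps v_j\}$, and the obstacle remains on the boundary.

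The leaves of $F_\eps$ are those of $F$. Rising leaves stay rising, and their vertical distances are unchanged. So $F_\eps$ has the same function $u$, while $v$ is replaced by $\eps v$. We conclude that
\begin{equation}\label{action}
(F_\eps)_{\eps'}=F_{\eps\eps'},\qquad F_1=F,\qquad\kappa(F_\eps)=\eps\,\kappa(F).
\end{equation}
All these constructions are compatible with multiplication of $F$ by a positive constant.

\medskip
{\em Step 3. Continuity.}
Represent a nearby element of $M'$ by $\widetilde F$ as in Lemma 1, with discs of radius $r$. Only the $k$ tracts over finite values other than $T_1$ are modified. Any two points of such a tract can be joined in it by a path of length less than $3r$, for either of the metrics $|dF|$ and $|d\widetilde F|$. In a path from $o$, replace the piece between the first and the last visit to each of these tracts by such a short path. This shows that $|\widetilde u-u|\leq3kr$. So $u$ depends continuously on $F$, and so do the $u_j$, uniformly in $j$. By Lemma 2 and (\ref{positive}), $\kappa$ is continuous.

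The Beltrami coefficient of $F_\eps$ is zero on rising leaves and equals
$$\frac{1-\eps}{1+\eps}\,\frac{\overline{F'}}{F'}$$
on falling leaves. By (\ref{local}), convergence of $u$ implies convergence of the dividing level $c$ in each small square. So these coefficients converge almost everywhere along every convergent sequence of pairs $(F,\eps)$. We apply Lemma A, specifying the marking by a distant point on the curve $\arg F=\pi$. It shows that $(F,\eps)\mapsto F_\eps$ is continuous.

\medskip
By (\ref{action}), the continuous maps
$$M'\to M,\quad F\mapsto F_{1/(1+\kappa(F))},\qquad\mbox{and}\qquad M\to M',\quad F\mapsto F_{1/(1-\kappa(F))},$$
are inverse to each other. This proves Proposition 2, and with it Theorem 2. \hfill$\Box$

\head{Appendix. Continuous dependence}

We prove here the two statements on quasiconformal deformations used above. The technique is standard; compare \cite[Proposition 3]{EG1}.

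\state{Lemma A}{Let $F_s:\C\to\bC$, $s=1,2,\ldots,\infty$, be $K$-quasiregular maps which define Nevanlinna surfaces with the same number $n\geq3$ of tracts. Suppose that $F_s\to F_\infty$ locally uniformly and that the Beltrami coefficients converge almost everywhere. Write $F_s=\Phi_s\circ\chi_s$, where $\Phi_s$ is meromorphic and $\chi_s$ is quasiconformal and fixes $0$ and $1$. Then $\chi_s$, $\Phi_s$ and the potentials of $\Phi_s$ converge to those of $F_\infty$. If the $F_s$ commute with complex conjugation, so do $\chi_s$ and $\Phi_s$.

Suppose in addition that the surfaces are marked by points $z_s\to z_\infty$ in the following sense. For a fixed $R$, the marked tract is the component of $\{|F_s|>R\}$ containing $z_s$, and $\arg F_s(z_s)\to\arg F_\infty(z_\infty)$. Then the triples $(Q,\theta,t)$ converge.}

{\em Proof.} The convergence and the symmetry of $\chi_s$ follow from \cite{AB}. Hence $\Phi_s=F_s\circ\chi_s^{-1}$ converge, and so do their Schwarzian derivatives. By Theorem N these are polynomials of degree exactly $n-2$. So their coefficients converge, and the Stokes sectors can be numbered consistently.

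Inside the marked tract of $\Phi_\infty$, join $\chi_\infty(z_\infty)$ by a compact path to a distant point on the bisector of its sector. The asymptotics of solutions are locally uniform in the coefficients. So for large $s$ we have $|\Phi_s|>R$ on this path and on the rest of the bisector. Thus the marked tract of $\Phi_s$ belongs to the same sector, and the branches of the argument converge along the path. Therefore the normalizing changes of variable converge, and so do the triples. \hfill$\Box$

\medskip
{\em Proof of Lemma 1.} Let $a_i$ be the asymptotic value of $F$ in $T_i$. For $b=(b_1,\ldots,b_{\nu+1})$ near $a=(a_1,\ldots,a_{\nu+1})$, choose diffeomorphisms $\psi_i$ of $\Delta_i$ with $\psi_i(a_i)=b_i$. We take them equal to the identity near $\partial\Delta_i$, smoothly dependent on $b_i$, and equal to the identity for $b_i=a_i$. The resulting map $\widetilde F$ defines a marked surface with $\nu+2$ tracts. By Theorem N it is isomorphic to a function $c\int Y^{-2}+c'$, where $Q\in\QQ_\nu$, $c\neq0$ and $c'\in\C$.

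By Lemma A, the point $(Q,c,c')$ and the isomorphism depend continuously on $b$. The map $b\mapsto(Q,c,c')$ is injective, since $b$ is the list of asymptotic values in $S_1,\ldots,S_{\nu+1}$. Both spaces have complex dimension $\nu+1$. By invariance of domain, this map is a homeomorphism onto a neighborhood of the point that represents $F$. \hfill$\Box$

\end{document}
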